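\documentclass[11pt]{article}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\title{A rank argument for the connected matchings method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
A matching is \emph{connected} if all of its edges lie in one component. Letzter strengthened a method of {\L}uczak by showing that long monochromatic cycles can be obtained from Ramsey-type results about connected matchings in complete graphs, rather than in almost complete ones. We give a short proof of her theorem in its full generality. The reduction to complete graphs comes down to one observation: a matrix of low rank with sparse rows has few non-zero columns.
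\end{abstract}

\section{Introduction} \label{sec:intro}

For a graph $H$, write $r_k(H)$ for the least $N$ such that the edges of $K_N$ cannot be $k$-coloured without creating a monochromatic $H$. Gerencs\'er and Gy\'arf\'as \cite{gg} found $r_2(P_n)$ in 1967. With more colours, much of what is known about paths and cycles (see, e.g., \cite{fl1,fl2,grss,js}) rests on an idea of {\L}uczak \cite{luczak}: after applying Szemer\'edi's regularity lemma \cite{szemeredi}, it is enough to find a large matching inside one monochromatic component of the reduced graph. The reduced graph may miss a few edges, and these have to be tracked throughout the argument. Letzter \cite{letzter} proved that this can always be avoided. Our purpose is to give a simpler proof of her theorem.

To state it we need two definitions. A \emph{$2$-matching} is a vertex-disjoint union of edges and odd cycles, and the \emph{order} of a matching or a $2$-matching is its number of vertices. If $F$ is a graph on $[s]$, with loops allowed, then the \emph{blow-up} $F(m_1, \ldots, m_s)$ consists of disjoint \emph{parts} $B_1, \ldots, B_s$ with $|B_i| = \ceil{m_i}$, where distinct vertices $u \in B_i$ and $v \in B_j$ are adjacent exactly when $ij \in E(F)$. All colourings are edge-colourings.

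\begin{thm}[Letzter {\cite[Theorem 1.5]{letzter}}] \label{thm:main}
	Fix integers $s$ and $k_0 \le k$, positive reals $\alpha_1, \ldots, \alpha_k$ and $\beta_1, \ldots, \beta_s$, and a graph $F$ on $[s]$, with loops allowed. Write $\G(\eps, n) = F((\beta_1 + \eps)n, \ldots, (\beta_s + \eps)n)$.

	Assume that for each $\eps > 0$ and all large $n$, in any $k$-colouring of $\G(\eps, n)$ there is a colour $\ell$ and an $\ell$-coloured component which contains a $2$-matching of order at least $\alpha_\ell n$ and which, if $\ell > k_0$, is not bipartite.

	Then for each $\eps > 0$ there is $T$ such that for all large $n$, in any $k$-colouring of $\G(\eps, n)$ there is a colour $\ell$ with an $\ell$-coloured $C_t$ for all even $t \in [T, \alpha_\ell n]$ and, if $\ell > k_0$, for all odd $t$ in this range too.
\end{thm}

When $F$ is a single vertex with a loop the ground graph is complete, and the theorem gives upper bounds on Ramsey numbers of paths and cycles. When $F$ is a single edge it gives bounds on their bipartite Ramsey numbers.

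\subsection{Overview of the proof}

The main task is to colour the missing edges of an almost complete coloured graph, after deleting a few vertices, without creating larger monochromatic connected matchings. For each colour, the Tutte--Berge formula provides a set of pairs that can all be given this colour harmlessly. We observe that these pairs are the zeros of a matrix of rank at most $4$. The pairs that can be given none of the $k$ colours are therefore the non-zero entries of a matrix of rank at most $4^k$, namely the entrywise product. The rows of this matrix are sparse, because few edges are missing at each vertex. So it has few non-zero columns, and we delete the corresponding vertices.

\subsection{Background}

The plan of enlarging the colour classes and then deleting vertices to remove the remaining non-edges is due to Buci\'c, Letzter and Sudakov \cite{bls}, for bipartite graphs, and to Letzter \cite{letzter} in general. The proof in \cite{letzter} passes to a maximal multicoloured supergraph, bounds its number of monochromatic components, and describes them using the Gallai--Edmonds decomposition and a theorem of Pulleyblank. It then sorts the vertices into types and thins out a matching of non-edges in $k$ rounds of random partitioning. The rank argument replaces all of these steps. It needs no distinction between the colours $\ell \le k_0$ and $\ell > k_0$, or between bipartite and non-bipartite components, and it gives a better bound (see Remark~\ref{rem:compare}).

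The device of multiplying one difference for each colour and counting dimensions is an old one. It goes back to the work of Lov\'asz, Ne\v{s}et\v{r}il and Pultr \cite{lnp} on product dimension, and Alon \cite{alon} used it, in the language of exterior algebra, for graphs of high minimum degree whose colour classes are disjoint unions of cliques. What we add is that components, bipartitions and matching numbers can be controlled together in the same way.

For monochromatic matchings with no connectivity requirement, other ways of handling missing edges were recently found by Keevash and Michaeli \cite{km1,km2} and by Liu, Turevskii, Wang and Yan \cite{ltwy}. They use the Gallai--Edmonds decomposition or linear programming duality, and we do not rely on their results.

\subsection{Structure of the paper}

In Section~\ref{sec:completing} we state the result on colouring missing edges (Theorem~\ref{thm:complete}) and a version of {\L}uczak's method (Lemma~\ref{lem:cycles}), and deduce Theorem~\ref{thm:main}. The matrix of rank at most $4$ is constructed in Section~\ref{sec:tutte-berge}. Theorem~\ref{thm:complete} and Lemma~\ref{lem:cycles} are proved in Section~\ref{sec:proofs}. The latter is standard, and its counterpart in \cite{letzter} is stated without proof. We include a proof so that the only results we quote are the regularity lemma and the Tutte--Berge formula (for matchings and for $2$-matchings).

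\section{Colouring the missing edges} \label{sec:completing}

Here is the key statement. We write `($2$-)matching' when a statement holds both for matchings throughout and for $2$-matchings throughout. Only the second reading is needed for Theorem~\ref{thm:main}.

\begin{thm} \label{thm:complete}
	Let $\G$ be a blow-up of a graph $F$ on $[s]$, with loops allowed, and let $G$ be a $k$-coloured spanning subgraph of $\G$ in which every vertex misses at most $D$ of its edges in $\G$. Then there is a set $X$ of at most $4^k s (D+1)$ vertices, and a $k$-colouring $G'$ of $\G \setminus X$ extending that of $G \setminus X$, with the following property.

	If an $\ell$-coloured component of $G'$ contains a ($2$-)matching of order $q$, then so does some $\ell$-coloured component of $G$, and the latter is non-bipartite if the former is.
\end{thm}

\begin{rem} \label{rem:compare}
	This contains Theorems 2.1 and 2.2 of \cite{letzter}, on which the stability applications there are based. In those theorems $D = \delta n$, and $\eps n$ vertices may be deleted from each part. We can take $\delta = \eps / (2 \cdot 4^k s)$: if $\delta n < 1$ then no edge is missing, and otherwise $|X| \le 2 \cdot 4^k s \delta n = \eps n$. The proof in \cite{letzter} needs $\delta \le \frac{\eps}{2} \big( \frac{\alpha}{56 s^3 \beta} \big)^{2k}$, where $\alpha = \min \alpha_\ell$ and $\beta \ge \alpha$ is such that the parts have size at most $(\beta + \eps) n$.
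\end{rem}

We use {\L}uczak's method \cite{luczak,fl1,fl2} in the following form, which involves no colours.

\begin{lem} \label{lem:cycles}
	For every $\eta \in (0,1)$ there is $T$ such that the following holds for large $N$. Every graph $H$ on $N$ vertices has a set $W$ of at most $\eta N$ vertices and a spanning subgraph $H'$, with $d_{H'}(v) \ge d_H(v) - \eta N$ for all $v$, such that: if a component of $H' \setminus W$ contains a $2$-matching of order $q$, then $H$ contains $C_t$ for all even $t \in [T, (1-\eta)q]$ and, if this component is not bipartite, for all odd $t$ in this range too.
\end{lem}

The main theorem follows by applying the lemma to each colour and then colouring the edges that were lost.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Fix $\eps > 0$, put $c = 1 + \sum_i (\beta_i + \eps)$, and choose $\eta \in (0,1)$ so small that
	\begin{equation} \label{eq:eta}
		\frac{\beta_i + \eps/2}{1 - \eta} + (4^k s + 1) k \eta c < \beta_i + \eps \qquad \text{for all } i \in [s].
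	\end{equation}
	Take $T$ from Lemma~\ref{lem:cycles}, let $n$ be large, and put $n' = \ceil{n / (1-\eta)}$. Consider a $k$-colouring of $\G = \G(\eps, n)$, with colour classes $H_1, \ldots, H_k$, and note that $\G$ has $N \le cn$ vertices.

	Apply Lemma~\ref{lem:cycles} to each $H_\ell$ to get $W_\ell$ and $H'_\ell$. Let $W = \bigcup_\ell W_\ell$ and $G = \big( \bigcup_\ell H'_\ell \big) \setminus W$. Then $\G \setminus W$ is a blow-up of $F$, and $G$ is a $k$-coloured spanning subgraph of it in which every vertex misses at most $k \eta N$ edges. Let $X$ and $G'$ be given by Theorem~\ref{thm:complete}. As
	\[
		|W \cup X| \le k \eta N + 4^k s (k \eta N + 1) \le (4^k s + 1) k \eta c n + 4^k s,
	\]
	inequality \eqref{eq:eta} shows that at least $(\beta_i + \eps/2) n'$ vertices of the $i$th part survive. So $G'$ contains a $k$-coloured copy of $\G(\eps/2, n')$.

	By assumption, for some $\ell$ this copy has an $\ell$-coloured component which contains a $2$-matching of order at least $\alpha_\ell n'$ and is non-bipartite if $\ell > k_0$. Hence $G'$ has such a component, then so does $G$ by Theorem~\ref{thm:complete}, and therefore so does $H'_\ell \setminus W_\ell$. Since $(1-\eta) \alpha_\ell n' \ge \alpha_\ell n$, Lemma~\ref{lem:cycles} yields the required cycles in $H_\ell$.
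\end{proof}

\section{The Tutte--Berge formula} \label{sec:tutte-berge}

Let $\mu(H)$ be the largest order of a ($2$-)matching in $H$. Let $o(H)$ be the number of components of $H$ of odd order in the case of matchings, and the number of isolated vertices of $H$ in the case of $2$-matchings. The following formula is classical; see \cite[Section 3.1]{lp} for matchings. For $2$-matchings see \cite[Chapter 2]{su}, where it is phrased in terms of fractional matchings.

\begin{thm}[Tutte--Berge formula] \label{thm:tb}
	Every graph $H$ on vertex set $V$ satisfies
	\[
		\mu(H) = \min_{S \subseteq V} \big( |V| + |S| - o(H \setminus S) \big).
	\]
\end{thm}

The \emph{double cover} of $H$ is the bipartite graph on $V \times \{0,1\}$ in which $(u,0)$ is joined to $(v,1)$ whenever $uv \in E(H)$. Note that $(u,0)$ and $(v,1)$ lie in the same component exactly when $H$ has a walk of odd length from $u$ to $v$.\footnote{For $2$-matchings, Theorem~\ref{thm:tb} is just K\H{o}nig's theorem in the double cover. A maximum matching there, with $q$ edges, corresponds to disjoint directed paths and cycles in $H$ with $q$ arcs in total, so $\mu(H) \ge q$. Take a vertex cover $(Y \times \{0\}) \cup (Z \times \{1\})$ of size $q$ and put $S = Y \cap Z$. Vertices outside $Y \cup Z$ are isolated in $H \setminus S$, so $|V| + |S| - o(H \setminus S) \le |Y \cup Z| + |Y \cap Z| = q \le \mu(H)$. Conversely, for any $S$, a $2$-matching covers at most $|S|$ isolated vertices of $H \setminus S$.}

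Call a graph $H^+ \supseteq H$ on $V$ a \emph{safe extension} of $H$ if its components have the same vertex sets as those of $H$, each component keeps its value of $\mu$, and bipartite components stay bipartite.

\begin{lem} \label{lem:rank}
	For every graph $H$ on $V$ there is a safe extension $H^+$ and a real $V \times V$ matrix $A$ of rank at most $4$ such that, for distinct $u, v \in V$, we have $uv \in E(H^+)$ if and only if $A(u,v) = 0$.
\end{lem}

\begin{proof}
	Let $S$ attain the minimum in Theorem~\ref{thm:tb}. Join distinct vertices $u$ and $v$ in $H^+$ if both of the following hold.
	\begin{enumerate}[label = \rm(E\arabic*)]
		\item \label{itm:walk}
			$H$ has a walk of odd length from $u$ to $v$.
		\item \label{itm:piece}
			One of $u$ and $v$ is in $S$, or they lie in the same component of $H \setminus S$.
	\end{enumerate}
	Clearly $H \subseteq H^+$. By \ref{itm:walk}, no components are merged and bipartite components stay bipartite. By \ref{itm:piece}, the components of $H^+ \setminus S$ and of $H \setminus S$ have the same vertex sets, so $\mu(H^+) \le \mu(H)$ by Theorem~\ref{thm:tb}. Since $\mu$ is additive over components and has decreased on none of them, it is unchanged on each. Thus $H^+$ is a safe extension.

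	Number the components of the double cover of $H$, and let $f(u)$ and $g(u)$ be the numbers of those containing $(u,0)$ and $(u,1)$, respectively. Then \ref{itm:walk} says that $f(u) - g(v) = 0$. Number also the components of $H \setminus S$. For $u \notin S$ let $p(u)$ be the number of the one containing $u$ and let $h(u) = 1$, and for $u \in S$ let $p(u) = h(u) = 0$. Then \ref{itm:piece} says that $p(u) h(v) - h(u) p(v) = 0$. All these values are integers, so
	\[
		A(u,v) = f(u) - g(v) + \sqrt{2} \, \big( p(u) h(v) - h(u) p(v) \big)
	\]
	vanishes exactly when both conditions hold. Each of the four terms is a function of $u$ times a function of $v$, so $A$ has rank at most $4$.
\end{proof}

\section{Proofs} \label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:complete}}

\begin{proof}
	For $\ell \in [k]$, let $G_\ell$ be the spanning subgraph of $G$ formed by the $\ell$-coloured edges, and take $G_\ell^+$ and $A_\ell$ from Lemma~\ref{lem:rank}. For $u \in B_i$ and $v \in B_j$, let $A_0(u,v)$ be $1$ if $ij \in E(F)$ and $0$ otherwise. The matrix $A_0$ has at most $s$ distinct rows, so its rank is at most $s$. Define
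	\[
		A(u,v) = A_0(u,v) \, A_1(u,v) \cdots A_k(u,v).
	\]
	Writing each factor as a sum of terms of the form $a(u) b(v)$ and expanding, we see that $A$ has rank at most $4^k s$.

	If $u \neq v$ and $A(u,v) \neq 0$, then $uv$ is an edge of $\G$ but not of $G$. So every row of $A$ has at most $D + 1$ non-zero entries. Choose at most $4^k s$ rows that span the row space, and let $X$ be the union of their supports. Then $|X| \le 4^k s (D+1)$, and every row of $A$ vanishes outside $X$.

	Now let $uv$ be an edge of $\G \setminus X$. We have $A(u,v) = 0$ and $A_0(u,v) = 1$, so $uv \in E(G_\ell^+)$ for some $\ell \in [k]$. Give $uv$ such a colour $\ell$, keeping its colour in $G$ if it has one. In the resulting colouring $G'$, every $\ell$-coloured component is a subgraph of a component of $G_\ell^+$. As $G_\ell^+$ is a safe extension of $G_\ell$, the theorem follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cycles}}

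A pair $(U, U')$ of disjoint vertex sets is \emph{$\xi$-regular} if, for all $Y \subseteq U$ and $Y' \subseteq U'$ with $|Y| \ge \xi |U|$ and $|Y'| \ge \xi |U'|$, the edge densities of $(Y, Y')$ and $(U, U')$ differ by at most $\xi$. We use the degree form of the regularity lemma.

\begin{thm}[Szemer\'edi \cite{szemeredi}; see {\cite[Theorem 1.10]{ks}}] \label{thm:regularity}
	For every $\xi > 0$ there is $L$ such that the following holds for all $\gamma \in [0,1]$ and large $N$. Every graph $H$ on $N$ vertices has a vertex partition $\{W, V_1, \ldots, V_r\}$, with $r \le L$ and $|W| \le \xi N$, and a spanning subgraph $H'$, such that: the \emph{clusters} $V_1, \ldots, V_r$ have equal size and are independent in $H'$; $d_{H'}(v) \ge d_H(v) - (\gamma + \xi) N$ for all $v$; and in $H'$ every pair of clusters either spans no edges or is $\xi$-regular with density at least $\gamma$.
\end{thm}

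\begin{proof}[Proof of Lemma~\ref{lem:cycles}]
	Apply Theorem~\ref{thm:regularity} with $\gamma = \eta/2$ and $\xi = \gamma^2/4$, and put $T = \max\{L^2, 3\}$. The bounds on $|W|$ and on the degrees in $H'$ hold, because $\gamma + \xi \le \eta$. The cluster size $m \ge (1 - \xi) N / L$ is large, because $N$ is. Let $R$ be the graph on $[r]$ where $ij$ is an edge if $H'$ has an edge between $V_i$ and $V_j$. With neighbours taken in $H'$, the definition of regularity and the inequality $\gamma - \xi \ge \gamma/2$ give the following.
	\begin{enumerate}[label = \rm(R)]
		\item \label{itm:typical}
			If $ij \in E(R)$ and $Y \subseteq V_j$ has size at least $\xi m$, then fewer than $\xi m$ vertices of $V_i$ have fewer than $\gamma |Y| / 2$ neighbours in $Y$.
	\end{enumerate}

	\begin{claim} \label{claim:lift}
		If $R$ has a closed walk of length $t \ge 3$ that visits each vertex at most $(1 - \gamma) m$ times, then $H'$ contains $C_t$.
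	\end{claim}

	\begin{proof}
		Let $U_1, \ldots, U_t$ be the clusters along the walk. We build a cycle $v_1 \ldots v_t$ with $v_i \in U_i$. By \ref{itm:typical}, some $v_1 \in U_1$ has at least $\gamma m / 2$ neighbours in each of $U_2$ and $U_t$. Reserve a set $Z$ of $\ceil{\xi m} \le \gamma m / 4$ neighbours of $v_1$ in $U_t$, and call a vertex \emph{free} if it is neither in $Z$ nor already chosen. Every cluster will always have at least $\gamma m - |Z| \ge \gamma m / 2$ free vertices, and $v_1$ has at least $\gamma m / 4 \ge \xi m$ free neighbours in $U_2$.

		Suppose that $2 \le i \le t-2$ and that $v_{i-1}$ has at least $\xi m$ free neighbours in $U_i$. By \ref{itm:typical}, one of them has at least $\gamma^2 m / 4 = \xi m$ free neighbours in $U_{i+1}$; choose it as $v_i$ and continue. At the end, \ref{itm:typical} with $Y = Z$ shows that some free neighbour $v_{t-1} \in U_{t-1}$ of $v_{t-2}$ has a neighbour $v_t \in Z$. This closes the cycle.
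	\end{proof}

	Now let $M$ be a $2$-matching of order $q$ in a component $C$ of $H' \setminus W$, and let $t \in [T, (1-\eta) q]$, where $t$ is even if $C$ is bipartite. Sending each vertex to its cluster is a homomorphism from $C$ to a component $R_0$ of $R$, so $R_0$ is non-bipartite if $t$ is odd. Give weight $1$ to the single edges of $M$ and weight $1/2$ to the edges of its odd cycles, and for $e = ij \in E(R_0)$ let $w(e)$ be the total weight between $V_i$ and $V_j$. Then $\sum_e w(e) = q/2$, and $\sum_{e \ni i} w(e) \le m$ for every $i$.

	Take a closed walk that traverses every edge of $R_0$ exactly twice, and if $t$ is odd, insert an odd cycle of $R_0$ into it. Its length has the parity of $t$ and lies between $2e(R_0)$ and $r^2 \le T \le t$. We lengthen it by \emph{detours}, each going back and forth along one edge, using each edge $e$ for at most $\floor{(1-\eta) w(e)}$ detours. A detour adds $2$ to the length and one visit to each end of its edge. Making all the permitted detours would give length at least
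	\[
		2e(R_0) + 2 \sum_{e \in E(R_0)} \big( (1-\eta) w(e) - 1 \big) = (1-\eta) q \ge t,
	\]
	so we can stop when the length is exactly $t$. Each vertex is then visited at most $T + (1-\eta) m \le (1-\gamma) m$ times, and Claim~\ref{claim:lift} completes the proof.
\end{proof}

\end{document}
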